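# A Sharp Speed Limit for Generalized Korteweg–de Vries Equations with Compactons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solitary waves and compactons of the generalized KdV equations with Hamiltonian $H=\int[\,|u|^l/(l(l-1))-\alpha|u|^pu_x^2\,]dx$ travel at a speed $c(M)=2rE/M$ fixed by their mass $M$. We prove that for $p\ge0$ and $2<l\le p+4$ this is the largest speed at which any solution of mass $M$ can advance. The solution must have finite energy and obey the local balance of mass, but it may have any size, sign and shape. For $p>0$, a solution that vanishes initially for $x<a$ vanishes at time $t$ for $x<a-c(M)t-CL$, where $L$ is the width of the compacton and $C$ depends only on $l$ and $p$. Every conservative solution other than the compacton falls infinitely far behind this line. We also show that a front advancing at speed $c$ carries at least the mass of the solitary wave of that speed. The proofs rest on a new monotone functional, whose dissipation vanishes only on the solitary wave.

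## 1 Introduction

Cooper, Shepard and Sodano [1] gave the compacton equations of Rosenau and Hyman [2] a Hamiltonian counterpart,

$$K^*(l,p):\qquad u_t=\partial_x\frac{\delta H}{\delta u},\qquad H[u]=\int\Big[\frac{|u|^l}{l(l-1)}-\alpha|u|^pu_x^2\Big]dx. \tag{1}$$

We have inserted absolute values so that $u$ may change sign. The solitary waves of (1) move to the left, and they have compact support when $p>0$. The central formula of [1] relates their speed to their mass $M=\int u^2dx$ and energy $E$:

$$c=\frac{2rE}{M},\qquad r=\frac{p+l+2}{p+6-l}. \tag{2}$$

It was derived there for variational trial waves, and in [3] for the exact ones. Since $E$ is determined by $M$, it defines a function $c(M)$.

Most later work also concerns travelling waves and their perturbations. Stability was studied in [4, 5, 6], and the extremal property of these profiles goes back to Sz.-Nagy [7]. The closest precedent for our result is due to Germain, Harrop-Griffiths and Marzuola [5]. For $l=4$, $p=2$ they showed that the compacton is the fastest member of a family of compactly supported travelling waves of the same mass.

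Less is known about how general solutions spread. For $p>0$, the local solutions of [8] have a fixed support, in agreement with the waiting time found in [9]. For $p=0$, Kato's weighted estimates [10] give a finite speed with a constant that is not optimal. The monotonicity of Martel and Merle [11] requires smallness in the region where the weight varies, and that of Tao [12] is for the defocusing sign. Decay of large solutions away from the soliton region is reviewed in [13], and the critical case $l=6$, $p=0$ is treated up to and near the soliton mass in [14, 15]. For the KdV equation itself, the trace formulas [16] bound the speeds of the emerging solitons by $c(M)$. We know of no sharp bound for general solutions of a nonintegrable member of (1) with $l<p+6$.

Here we show that $c(M)$ limits the speed of all solutions when $2<l\le p+4$. This range contains the family $l=p+2$ and every example in [1]. For $p>0$ we prove that

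$$u(x,0)=0\ \text{ for } x<a\quad\Longrightarrow\quad u(x,t)=0\ \text{ for } x<a-c(M)\,t-CL, \tag{3}$$

and that only the compacton keeps pace with this line. We also prove a local version, in which $M$ is replaced by the mass that travels with the front.

These are a priori results. We do not construct solutions, and we use only the properties listed at the start of Section 3. Several tools are borrowed. The cumulative mass is a standard variable for porous medium equations [17], and it appears for the critical KdV equation in [14]. The exponential weights come from [10], and the iteration in Section 4 is the De Giorgi–Stampacchia method. The new ingredients are the weight (10) and the monotonicity formula (29).

Section 2 describes the solitary waves and constructs the weight. Section 3 derives the monotone functional, and Section 4 applies it to the front. Section 5 treats the case of equality and explains the restriction $l\le p+4$.

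## 2 Solitary waves and compactons in the mass variable

Unless stated otherwise, $\alpha>0$, $p\ge0$ and $2<l\le p+4$. We put

$$\nu=p+4,\qquad \theta=\frac{l-2}{\nu}\in(0,1),\qquad \kappa=\frac{\nu-l}{2}\ge0, \tag{4}$$

so that $1+\kappa=\frac\nu2(1-\theta)$. Constants denoted by $C$ depend only on $l$ and $p$.

The solitary wave $Q(x+ct)$ is the even, single-hump solution of $\alpha Q^pQ_x^2=\frac c2Q^2-Q^l/(l(l-1))$. Its amplitude and width are

$$A=\big[\tfrac12l(l-1)c\big]^{1/(l-2)},\qquad L=(2\alpha A^p/c)^{1/2}. \tag{5}$$

We say that we work *in the units of $c$* when $u$, $x$, $t$ are measured in multiples of $A$, $L$, $L/c$. The wave then has speed one, and

$$Q^pQ_x^2=Q^2-Q^l,\qquad Q(0)=1. \tag{6}$$

It has compact support for $p>0$ and is comparable to $e^{-|x|}$ for $p=0$. Its mass in the original units is

$$M(c)=A^2L\,m\ \propto\ c^{(p+6-l)/(2l-4)},\qquad m=2\int_0^1\frac{\tau^{1+p/2}\,d\tau}{\sqrt{1-\tau^{l-2}}}. \tag{7}$$

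This function is increasing, and $c(M)$ is its inverse.

Label the points of the profile (6) by $z=\int_{-\infty}^xQ^2\in(0,m)$, and write $x=X(z)$. A prime will mean $d/dz=Q^{-2}d/dx$. Define

$$W=\tfrac2\nu Q^{\nu/2},\qquad q=W',\qquad P=Q^{l-2},\qquad Y=Q^{1-\nu/2}\int_{X(z)}^\infty Q\,dx. \tag{8}$$

From (6) we obtain

$$q^2=1-P,\qquad Wq'=-\theta P,\qquad WP'=2\theta qP,\qquad \tfrac\nu2WY'=-1-\big(\tfrac\nu2-1\big)qY. \tag{9}$$

Our weight and its companion functions are

$$g=1+\kappa qY,\qquad F=\tfrac\nu2W^2g'-gWq,\qquad f=\frac{F}{gW},\qquad b=(l-1)(1-\theta)P. \tag{10}$$

Differentiating twice with the help of (9) gives

$$F=-\tfrac\nu2W\big\{(1-\theta)q+\kappa Y[1-(1-\theta)P]\big\},\qquad F'=g\,(b-1). \tag{11}$$

On the leading half $z\le m/2$ we have $q\ge0$, so $g\ge1$ and $F\le0$. As $z\to0$ we have $q\to1$, $W/z\to1$ and $Y=O(z^{2/\nu-1})$.

On the trailing half $q<0$, and (6) gives

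$$|q|Y=\int_0^1\tau^{p/2}\Big(\frac{1-P}{1-P\tau^{l-2}}\Big)^{1/2}d\tau. \tag{12}$$

This is at most $2/(p+2)$, and it decreases as $P$ increases. Combining the two halves, we find

$$\frac{l-2}{p+2}\le g\le Cz^{2/\nu-1},\qquad |f|\le C,\qquad F(0+)=F(m-)=0. \tag{13}$$

We need a finer bound where $F>0$, which can happen only on the trailing half. There $g'\le0$ by (12), so $f\le|q|$. Also, integrating (11) from the trailing edge,

$$F=\int_0^W\frac g{|q|}\,(1-b)\,dW.$$

The factor $g/|q|$ increases with $W$. The factor $1-b$ decreases, and since $b\propto W^{2\theta}$ its mean over $(0,W)$ is $d=1-b/(1+2\theta)$. Chebyshev's integral inequality gives $F\le d\int_0^W(g/|q|)\,dW$. Thus $F>0$ implies $d>0$ and $f\le d/|q|$. Multiplying the two bounds on $f$, we get

$$f^2\le1-\frac{b}{1+2\theta}\qquad\text{wherever }F>0. \tag{14}$$

The weight is elementary in several of the cases solved in [1]. For $(l,p)=(4,2)$ we have $Q=\cos x$, $g=1/(1+\sin x)$ and $f=2\sin x-1$. For $(3,2)$ we have $Q=1-x^2/4$ and $g=(1+x/2)^{-2}$. For the KdV equation, $Q=\mathrm{sech}^2(x/2)$ and $g=1/(1+\tanh(x/2))$.

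## 3 Conservation of mass and a monotone functional

For a general solution, set

$$v=\frac{2}{p+2}|u|^{1+p/2},\qquad z(x,t)=\int_{-\infty}^xu^2,\qquad K(x,t)=\int_{-\infty}^xv_x^2.$$

Multiply (1) by $2u$ and integrate. In the units of any $c>0$, a smooth decaying solution satisfies $z_t=J$, where

$$J=(l-1)|u|^l-(\nu-1)v_x^2+(p+2)(vv_x)_x. \tag{15}$$

We call $u$ an *admissible solution* on $[0,T)$, with $T\le\infty$, if $u\in C([0,T);L^2(\mathbb R))$ has constant mass $M>0$, the norm $\|v_x(t)\|_{L^2}$ is bounded, and

$$z_t\le J\qquad\text{in the sense of distributions.} \tag{16}$$

We call it *conservative* if, in addition, $z_t=J$ and $H[u(t)]$ is constant.

The function $w=\frac2\nu|u|^{\nu/2}$ satisfies $w_x=|u|v_x$. Hence

$$w^2\le zK, \tag{17}$$

and similarly from the right, so $u$ is bounded and tends to zero at infinity. Since $\theta<1$, (17) also shows that conservation of $M$ and $H$ implies the required bound on $v_x$.

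The admissible class contains all smooth decaying solutions and, after a reflection and scaling, the compactly supported solutions of [8]. It contains the global $H^1$ solutions of the KdV and modified KdV equations [18], since these are limits of smooth ones and $u^3\le|u|^3$.

The inequality in (16) also accommodates weak limits. Adding $\epsilon u_{xxx}$ to the right side of (1) adds $\epsilon[(u^2)_{xx}-3u_x^2]$ to $J$. By lower semicontinuity, any limit in $C_tL^2$ of such solutions, as $\epsilon\downarrow0$ with $\|v_x\|_{L^2}$ bounded, is admissible. On the other hand, (16) excludes those waves of [5] that have $v_x\ne0$ at their edges, because they create mass at the leading edge.

**An exact identity.** Fix $t$ and $\varepsilon\ge0$. Wherever $0<z+\varepsilon<m$, evaluate the functions of Section 2 at $z(x,t)+\varepsilon$ and define

$$s=\frac wW,\qquad \sigma=\frac{v_x}{|u|}-sq,\qquad \mathcal D=\sigma^2+(1-s)^2,\qquad \xi=x+t-X. \tag{18}$$

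We set $\sigma=0$ where $u=0$. Since $v_x=0$ almost everywhere on that set, the following hold almost everywhere:

$$\begin{gathered}v_x=|u|(\sigma+sq),\qquad Ws_x=u^2\sigma,\qquad |u|^{l-2}=Ps^{2\theta},\\ (p+2)vv_x=\nu Ws(\sigma+sq),\qquad \xi_x=1-u^2/Q^2=1-s^{4/\nu}.\end{gathered} \tag{19}$$

Substituting in (15) and using (9) gives, as distributions,

$$J=\nu(Ws\sigma)_x+u^2\big\{2qs\sigma-(\nu-1)\sigma^2+[1-(l-1)P]s^2+(l-1)Ps^{2\theta}\big\}. \tag{20}$$

Now multiply by $g$, and use $\nu Wg'-2F/W=2gq$ together with $F'=g(b-1)$. The result is

$$g\,(J-u^2)=\partial_x\big[\nu gWs\sigma+F(1-s^2)\big]-gu^2\big[(\nu-1)\sigma^2+bB(s)\big], \tag{21}$$

where

$$B(s)=\frac{\theta s^2+1-\theta-s^{2\theta}}{1-\theta}.$$

By concavity of $\tau\mapsto\tau^\theta$, we have $B>0$ for $s\ne1$. The ratio $B/(1-s)^2$ has positive limits at $s=1$ and at $s=\infty$. This proves the first of the bounds

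$$B\ge\frac{(1-s)^2}{C}\quad(s\ge0),\qquad B\ge\min(1,2\theta)(1-s)^2\quad(0\le s\le1). \tag{22}$$

For $\theta\le\frac12$ the second follows from $B''\ge4\theta$ on $(0,1]$. For $\theta\ge\frac12$ it follows from $s^{2\theta}\le(2\theta-1)s^2+(2-2\theta)s$.

**Correction of the flux.** To localize (21), we need a flux that is nonpositive where $u$ vanishes, and a dissipation that does not degenerate at the edges. For a small $\eta\in(0,1)$, let

$$\mathcal F=\nu gWs\sigma+F(1-s^2)-(1-\eta)F_+(1-s)_+^2-\eta F(1-s)^2,$$

where the subscript $+$ denotes the positive part. By (11) and (19),

$$-\partial_x[F(1-s)^2]=gu^2S,\qquad S=(1-b)(1-s)^2+2f(1-s)\sigma.$$

Hence (21) becomes

$$g\,(J-u^2)=\partial_x\mathcal F-gu^2\big[(1-\eta)R_1+\eta R_2\big], \tag{23}$$

with

$$R_1=(\nu-1)\sigma^2+bB+\mathbf 1_{\{F>0,\ s<1\}}S,\qquad R_2=(\nu-1)\sigma^2+bB+S.$$

Where $F>0$, inequality (14) gives

$$S\ge-\sigma^2+(1-b-f^2)(1-s)^2\ge-\sigma^2-\frac{2\theta}{1+2\theta}\,b\,(1-s)^2.$$

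Since $2\theta/(1+2\theta)<\min(1,2\theta)$, (22) shows that $R_1\ge[\sigma^2+b(1-s)^2]/C$ everywhere. We also have $R_2\ge(\frac12-b)(1-s)^2-2f^2\sigma^2$, and $f$ is bounded. We can therefore fix $\eta$ and $\delta>0$, depending only on $l$ and $p$, so that

$$(1-\eta)R_1+\eta R_2\ge2\delta\,\mathcal D. \tag{24}$$

Next write $\mathcal F=\nu gWs\sigma+F(1-s)\rho$, where

$$\rho=1+s-\eta(1-s)-(1-\eta)\mathbf 1_{\{F>0\}}(1-s)_+.$$

Then $\rho\ge0$ everywhere, and $\rho\le2s$ where $F>0$. Since $\xi_x(1-s)\ge0$, the term $\xi_xF(1-s)\rho$ is nonpositive where $F\le0$.

For $s>0$ the number $s^{1-4/\nu}$ lies between $1$ and $s$. Also $W\le Q^2$. Therefore

$$|\xi_x|\,Ws=\frac W{Q^2}\,u^2\,|s^{1-4/\nu}-s|\le u^2|1-s|,$$

and the resulting bound is trivial for $s=0$. Using $f\le1$ where $F>0$, we arrive at

$$\xi_x\mathcal F\le gu^2|1-s|\big(\nu|\sigma|+2|1-s|\big)\le\nu\,gu^2\mathcal D. \tag{25}$$

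Put $\lambda_0=\min(1,\delta/\nu)$. If $h=h(\xi)>0$ is smooth and $0\le-dh/d\xi\le\lambda_0h$, then (23)–(25) give

$$hg\,(J-u^2)\le\partial_x(h\mathcal F)-\delta\,hg\,u^2\mathcal D. \tag{26}$$

**Integration in time.** Let $0<\lambda\le\lambda_0$. Let $u$ be admissible, of any mass, and suppose that

$$\int_{-\infty}^0e^{-\lambda x}z(x,0)^{2/\nu}dx<\infty.$$

Choose $m/2\le m_1<m_2<m$ and a smooth function $0\le\chi\le1$ that equals $1$ on $[0,m_1]$ and $0$ on $[m_2,\infty)$. With $\varepsilon=0$ in (18), define

$$\Phi_\lambda(t)=\int\chi(z)\,g\,e^{-\lambda\xi}u^2dx,\qquad \Delta_\lambda(t)=\int\chi(z)\,g\,e^{-\lambda\xi}\,\mathcal D\,u^2dx. \tag{27}$$

By Fubini's theorem, $\Phi_\lambda=\lambda\int e^{-\lambda(x+t)}G(z)\,dx$, where $G(z)=\int_0^z\chi ge^{\lambda X}$.

To differentiate this we regularize. Take $0<\varepsilon<(m-m_2)/2$, $h(\xi)=(e^{\lambda\xi}+1/N)^{-1}$ and

$$\tilde G(y,z)=\int_0^z\chi(\tau)\,g(\tau+\varepsilon)\,h\big(y-X(\tau+\varepsilon)\big)\,d\tau.$$

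This function is smooth and nondecreasing in $z$, so (16) implies

$$(\partial_t-\partial_x)\big[\tilde G(x+t,z)\big]\le\chi hg\,(J-u^2).$$

To justify the chain rule, mollify (16) in $x$ and $t$, multiply by $\tilde G_z$, and integrate the last term of (15) by parts once. One can pass to the limit because $z$ is continuous, $u^2$ and $vv_x$ are locally in $L^2$, and the other terms of $J$ are locally integrable.

By (26),

$$\partial_t\tilde G+\delta\chi hg\,u^2\mathcal D\le\partial_x\big(\tilde G+\chi h\mathcal F\big)-\chi'u^2h\mathcal F.$$

Integrate against a cutoff $\varphi(x/R)$ and let $R\to\infty$. On the right, the spatial averages of $\tilde G+\chi h\mathcal F$ tend to zero, because $h\to0$. On the left they tend to $N(1-\eta)F(\varepsilon)$, because $z,s\to0$ and $vv_x\in L^2$. These averages are bounded locally uniformly in time. The flux therefore contributes at most $N|F(\varepsilon)|\,t$.

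Now let $\varepsilon\to0$, which removes this contribution by (13), and then let $N\to\infty$. The initial term is dominated by a multiple of $e^{-\lambda x}z(x,0)^{2/\nu}$, and Fatou's lemma applies on the left side. We obtain

$$\Phi_\lambda(t)+\lambda\delta\int_0^t\Delta_\lambda\le\Phi_\lambda(0)+C'\int_0^t\!\!\int_{\{z>m_1\}}e^{-\lambda(x+\tau)}(u^2+v_x^2)\,dx\,d\tau, \tag{28}$$

where $C'$ may also depend on $\chi$ and $\sup|u|$.

If the mass is less than $m$, we choose $m_1$ above it, and both $\chi$ and the last term disappear. Suppose the mass equals $m$ and $u(\cdot,0)$ vanishes on a left half-line. We then apply this case in the units of a slightly larger speed and pass to the limit, again by Fatou's lemma and dominated convergence. This is legitimate because $\int_0^mge^{\lambda X}dz<\infty$. Indeed, $X$ is bounded for $p>0$, and $e^{2X}$ is comparable to $z/(m-z)$ for $p=0$.

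We have proved the following.

**Proposition.** *Let $u$ be admissible with mass $M$, and let $u(\cdot,0)$ vanish on a left half-line. In the units of $c(M)$, with $\chi\equiv1$ and $0<\lambda\le\lambda_0$,*

$$\Phi_\lambda(t)+\lambda\delta\int_0^t\Delta_\lambda(\tau)\,d\tau\le\Phi_\lambda(0). \tag{29}$$

## 4 Propagation of the front

Since $z$ is nondecreasing in $x$, the functional controls the mass ahead of the line $x=-t$:

$$G(z(x,t))\le e^{\lambda(x+t)}\,\Phi_\lambda(t). \tag{30}$$

For $p>0$ we now show that a small enough tail is exactly zero. Let $I=[t_0,t_0+1]\cap[0,T)$, and suppose that $u(x,t_0)=0$ for $x\le x_0$. Put $x_j=x_0-\frac12+2^{-j-1}$ and

$$e_j=\sup_{t\in I}z(x_j,t)+\int_IK(x_j,t)\,dt.$$

Choose $0\le\varphi_j\le1$ equal to $1$ to the left of $(x_j+x_{j+1})/2$ and to $0$ to the right of $x_j$, with $|\partial_x^2\varphi_j|\le C4^j$. Test (16) with $\varphi_j$. This is allowed, after a cutoff at $-\infty$, because $v\in L^2$. For $t\in I$ we get

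$$2^{-j-3}z(x_{j+1},t)+\int_{t_0}^tK(x_{j+1},\tau)\,d\tau\le C4^j\int_I\int_{-\infty}^{x_j}\big(|u|^l+|u|^{p+2}\big)\,dx\,d\tau.$$

For $k=l$ or $k=p+2$, the number $\beta=(k-2)/\nu$ lies in $(0,1)$. By (17), $\int_{-\infty}^{x_j}|u|^k\le Cz^{1+\beta}K^\beta$, with $z$ and $K$ evaluated at $x_j$. By Hölder's inequality the time integral of this is at most $Ce_j^{1+2\beta}$.

If $e_0\le1$, it follows that $e_{j+1}\le C8^je_j^{1+2\beta_0}$, where $\beta_0=\min(p,l-2)/\nu$. This recursion forces $e_j\to0$ once $e_0$ is below a threshold $e_*=e_*(l,p)>0$. Thus

$$e_0\le e_*\quad\Longrightarrow\quad u(x,t)=0\ \text{ for } x\le x_0-\tfrac12,\ t\in I. \tag{31}$$

To verify the smallness, put $\mathcal E(t_0)=\sup_I\Phi_\lambda+\int_I\Delta_\lambda\,dt$. For $p>0$ we have $ge^{\lambda X}\ge1/C$, and (19) gives $v_x^2\le Cu^2(1+\mathcal D)$. If $e^{\lambda(x_0+t_0)}\mathcal E(t_0)$ is small, (30) first gives $z(x_0,t)<m_1$ on $I$. It then follows that $e_0\le Ce^{\lambda(x_0+t_0)}\mathcal E(t_0)$.

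Let $a(t)=\inf\operatorname{supp}u(\cdot,t)$ be the position of the front, and let $y(t)=a(t)+t$. Taking the largest $x_0$ allowed by these conditions, we find

$$y(t)\ge\min\Big\{y(t_0),\ -\frac1\lambda\log\big(C\mathcal E(t_0)\big)\Big\}+(t-t_0)-\frac12,\qquad t\in I. \tag{32}$$

Apply (32) for $t_0=0,1,2,\dots$, assuming that $y(0)$ is finite. If $\mathcal E$ is bounded, then $y$ is bounded below in terms of $y(0)$, $\lambda$ and $\sup\mathcal E$. If $\mathcal E(t)\to0$, then $y(t)\to+\infty$.

Now take $\lambda=\lambda_0$ in the Proposition, and translate so that $u(x,0)=0$ for $x<0$. Then $\Phi_\lambda(0)\le G(m)\le C$, so (29) gives $\mathcal E\le C$. For $p>0$ this yields $y(t)\ge-C$. For $p=0$ we use (30) together with $G(z)\ge z^2/C$. Restoring the units gives our first result.

**Theorem 1.** *Let $u$ be admissible with mass $M$, and let $u(x,0)=0$ for $x<a$. Let $c=c(M)$, and let $L$ be given by (5). If $p>0$, then*

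$$u(x,t)=0\qquad\text{for } x<a-ct-CL,\quad 0\le t<T.$$

*If $p=0$, the mass to the left of $a-ct-RL$ is at most $CMe^{-\lambda_0R/2}$, for all $R\ge0$ and $0\le t<T$.*

The compacton shows that $c(M)$ cannot be lowered. The constant does not depend on the energy or the shape of the data. When $l=p+2$, the length $CL$ does not depend on the mass either. For the three compacton equations of [1], the limiting speeds are

$$\Big(\frac{4M}{27\sqrt3\,\pi}\Big)^{1/2},\qquad\frac{M}{18\pi},\qquad\Big(\frac{5M}{144\sqrt2}\Big)^{2/5},$$

for $(l,p,\alpha)=(3,1,\frac12)$, $(4,2,3)$ and $(3,2,\frac14)$ respectively.

A solution may leave part of its mass behind, and only the remainder should count. To show this, let $T=\infty$ and suppose that $z(x,0)$ decays exponentially as $x\to-\infty$. Define the speed of the front by

$$c_*=\inf\{c>0:\ z(-ct,t)\to0\ \text{as } t\to\infty\}.$$

Suppose that $0<c'<c$ and $\limsup_{t\to\infty}z(-c't,t)<M(c)$. We work in the units of $c$, take $\lambda$ small enough for (28) to apply, and choose $m_1$ above this upper limit.

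For large $t$, the set $\{z>m_1\}$ lies in the region $x+t\ge(1-c'/c)\,t$. On bounded time intervals it is bounded on the left, by continuity in $L^2$. The last term of (28) is therefore bounded in time, and so is $\mathcal E$. By (30), $c_*\le c$. If $p>0$ and $a(0)$ is finite, (32) also gives $a(t)\ge-ct-O(1)$ in the original units.

The supposition holds for every $c>c(M)$, and also whenever $c_*<c'<c$. If the upper limit were less than $M(c_*)$ for some $c'<c_*$, the supposition would hold for some $c\in(c',c_*)$, contradicting $c_*\le c$. This proves the following.

**Theorem 2.** *Let $u$ be admissible on $[0,\infty)$ with mass $M$, and let $z(x,0)$ decay exponentially as $x\to-\infty$. Then $c_*\le c(M)$, and*

$$\limsup_{t\to\infty}\int_{-\infty}^{-c't}u^2dx\ \ge\ M(c_*)\qquad\text{for every }0<c'<c_*.$$

*If $p>0$ and $a(0)$ is finite, then also $\limsup_{t\to\infty}(-a(t)/t)\le c_*$.*

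The mass bound is attained, for $c'$ close to $c_*$, by any finite train of disjoint compactons whose speeds decrease strictly from left to right.

## 5 The variational principle and the limiting case

The variables (18) also give the exact error of the variational method. Let $u$ have mass $m$, take $\varepsilon=0$, and write $dz=u^2dx$. With energy measured in multiples of $cA^2L$,

$$2H[u]=\int(|u|^l-v_x^2)\,dx=\int_0^m\big[Ps^{2\theta}-(\sigma+sq)^2\big]dz.$$

By (9) and (19),

$$\partial_x\big[Wq(s^2-1)\big]=u^2\big[(q^2-\theta P)(s^2-1)+2qs\sigma\big].$$

The bracket on the left vanishes at both ends, by (17) and its mirror image. Hence

$$2\big(H[Q]-H[u]\big)=\int_0^m\big[\sigma^2+(1-\theta)PB(s)\big]dz. \tag{33}$$

If the right side is zero, then $s=1$ wherever $u\ne0$. By continuity $s=1$ on the whole interval $\{0<z<m\}$, so $|u|$ is a translate of $Q$. This recovers the extremal property of [7].

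Integrating $(Wq)'=q^2-\theta P$ gives $m/(2H[Q])=(1+\theta)/(1-\theta)=r$, which is (2). The speed limit can therefore be written as

$$c(M)=\frac{2r}{M}\,\max\Big\{H[u]:\ \int u^2dx=M\Big\}.$$

In particular, each post-Gaussian velocity of [1] is a strict lower bound for it.

Let us now ask which solutions keep pace with the line in Theorem 1. Let $p>0$, and let $u$ be conservative on $[0,\infty)$ with $a(0)$ finite. We work in the units of $c(M)$. By Theorem 1, $a(t)$ stays finite, and $\xi\ge-\xi_0$ on the support for some constant $\xi_0$.

The Proposition thus applies from any initial time. So $\Phi_{\lambda_0}$ is nonincreasing and $\mathcal E\le C\Phi_{\lambda_0}$. If $\Phi_{\lambda_0}\to0$, then (32) gives $a(t)+t\to+\infty$.

Suppose instead that $\Phi_{\lambda_0}$ has a positive limit. Regard $h=e^{-\lambda_0\xi}$ as a bounded function of $z$. By (29) there are times $t_j\to\infty$ at which $\int gh\mathcal D\,dz\to0$.

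Choose a smooth $0\le\psi(s)\le1$ that equals $1$ for $|s-1|\le\frac14$ and $0$ for $|s-1|\ge\frac12$. While $z$ stays in a compact subinterval of $(0,m)$, (19) bounds $|\partial_x(h\psi(s))|$ by a fixed multiple of $hu^2\mathcal D^{1/2}$. The total variation of $h\psi(s)$ there tends to zero along $t_j$. Moreover, $0\le h-h\psi(s)\le16h\mathcal D$.

Along a subsequence, $h$ therefore converges in measure to a constant. Since $g$ is integrable and $\Phi_{\lambda_0}$ has a positive limit, this constant is positive. Write it as $e^{-\lambda_0\xi_\infty}$.

For every $0<\lambda\le\lambda_0$ we then have $\Phi_\lambda(t_j)\to e^{-\lambda\xi_\infty}\int g\,dz$, and (29) gives

$$\delta\int_0^\infty\Delta_\lambda\,dt\le\frac{e^{\lambda\xi_0}-e^{-\lambda\xi_\infty}}{\lambda}\int_0^mg\,dz.$$

The right side stays bounded as $\lambda\to0$. By Fatou's lemma and (13), $\int_0^\infty\!\int_0^m\mathcal D\,dz\,dt<\infty$.

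Along some sequence of times, then, $\sigma\to0$ and $s\to1$ in $L^2(0,m)$, so that $H[u]\to H[Q]$. Because $H$ is conserved, (33) shows that $|u(\cdot,t)|$ is a translate of $Q$ for every $t$. Then $J=u^2$, so $z_t=z_x$, and the translate moves with speed one. We conclude:

**Theorem 3.** *Let $p>0$, and let $u$ be a conservative solution on $[0,\infty)$ of mass $M$ with $a(0)$ finite. Then either $|u|$ is exactly the travelling compacton of mass $M$, or*

$$a(t)+c(M)\,t\to+\infty\qquad\text{as }t\to\infty.$$

Finally, let us look at the remaining subcritical range $p+4<l<p+6$. There $\kappa<0$, and $g$ becomes negative near the front. No other choice of weight can repair this, as the following example shows.

For small $\epsilon>0$, let $U$ be the single hump determined by

$$U^pU_x^2=k(U)=U^2-U^l+\epsilon(U-U^2),$$

extended by zero. The product $vv_x$ vanishes at its edges, and (15) gives

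$$J=(l-1)U^l-k+U\frac{dk}{dU}=(1-\epsilon)U^2.$$

So $U(x+(1-\epsilon)t)$ is conservative in our sense. Its mass is $m_\epsilon=2\int_0^1U^{2+p/2}k^{-1/2}dU$, and

$$-\frac{dm_\epsilon}{d\epsilon}\Big|_{0+}=\int_0^1\frac{U^{p/2}(1-U)}{(1-U^{l-2})^{3/2}}\,dU=\frac{p+6-l}{2(l-2)}\,m+\frac{l-p-4}{2(l-2)}\int Q\,dx.$$

The last equality follows by integrating the derivative of $U^{1+p/2}(1-U)(1-U^{l-2})^{-1/2}$ over $(0,1)$. Comparing with (7), we see that for $l>p+4$ and small $\epsilon$ this wave is lighter than the solitary wave of the same speed. It therefore exceeds the speed limit.

Thus $l\le p+4$ is exactly the subcritical range in which the speed limit follows from the balance of mass. The wave $U$ does not solve (1) at its two edges, where the flux of $u$ jumps. Whether true solutions of (1) obey the limit for $p+4<l<p+6$ is not settled here.
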